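\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\theoremstyle{remark}
\newtheorem*{eg*}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\del}{\partial}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\langle #1\rangle}

\begin{document}

\title[Weight $2$ blocks and type $D$]{Weight $2$ blocks, root systems of type $D$ \\ and modular Alvis-Curtis duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C33, 20C08, 20G43}

\begin{abstract}
We give a short proof of Schroll and Tan's formulas for the modular Alvis-Curtis duality on weight $2$ blocks of finite general linear groups. It comes from reading the Jantzen sum formula in a root system of type $D$, and also yields a closed formula for the inverse of the decomposition matrix.
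\end{abstract}

\maketitle

\section{Introduction}

Alvis-Curtis duality acts on the ordinary unipotent characters of ${\rm GL}_n(q)$ by conjugating the partitions which label them. Its action on the simple modules in non-defining characteristic is much harder to describe. Ackermann and Schroll \cite{AS} showed that finding the matrix $(a_{\lambda\mu})$ of this action is equivalent to finding the decomposition numbers. Dudas and Jacon \cite{DuJ} have since expressed the permutation of the simple modules induced by the duality through a generalised Mullineux involution.

For blocks of weight $2$, in characteristic other than $2$, Schroll and Tan \cite{ST} determined the whole matrix. They first obtain the decomposition numbers of the corresponding blocks of $\q$-Schur algebras. This builds on the work of Richards \cite{R} and of Chuang and Tan \cite{CT}, and uses canonical bases and runner removal theorems. Lacking a convenient formula for the inverse of the decomposition matrix, they then study $\operatorname{Ext}$-quivers and the restriction of simple modules across $[2:1]$-pairs. These results let them carry $a_{\lambda\mu}$ from the Rouquier blocks, where the formulas of Leclerc and Miyachi \cite{LM} apply, to all other blocks.

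Here we prove their theorem by a direct computation in the given block. Beyond the basic theory of $\q$-Schur algebras, we quote two results, both valid in every weight and both also used in \cite{ST}: the Jantzen sum formula and the Mullineux symmetry of the decomposition matrix. No weight $2$ decomposition number is assumed.

The idea is as follows. Each partition in a weight $2$ block has exactly two hooks of length divisible by $e$, and recording these turns the partition into a root of type $D_{e+1}$. The coefficients in the sum formula become inner products of roots. Moreover, the roots which occur are those whose hyperplanes are crossed by a certain straight line, and they are crossed in an order suited to the sum formula. Each step in solving the sum formula is then a simple reflection. The inverse of the decomposition matrix can be read off from the fundamental weights of the chambers along the line. Finally, conjugating partitions reverses the line, so that each unknown $a_{\lambda\mu}$ is, up to sign, the inner product of one weight with one root.

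Several ingredients have earlier sources. The invariant $\del$, the ordering of the runners, and the division of the block into chains along which $\mu\mapsto m(\mu)'$ moves one step are due to Richards \cite{R}. Our Theorem \ref{T:decomp} is a new form of the decomposition theorem of \cite{R,CT,ST}. The labels $[a,b]$ are those of Chuang and Turner \cite{CTu}, who relate weight $2$ blocks to rhombic tilings; see \cite{CMT} for higher weights. The two mutually inverse matrices that we attach to a reduced word are of the kind found in the Chamber Ansatz of Berenstein, Fomin and Zelevinsky \cite{BFZ,BZ}. The passage from weight $2$ blocks to the root system $D_{e+1}$ is, as far as we know, new.

Section 2 fixes notation and states the results that we quote. In Section 3 we find the decomposition matrix of a weight $2$ block and its inverse, and in Section 4 we deduce the formulas for Alvis-Curtis duality.

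\section{Background and Notations}

\subsection{Partitions}

Fix an integer $e\geq 2$. The abacus display of a partition $\lambda$ has positions indexed by $\mathbb{Z}$, with beads at $\lambda_k-k$ for $k\geq1$ and vacancies elsewhere. Its runners are the residue classes modulo $e$. The conjugate partition $\lambda'$ has a bead at $z$ exactly when $\lambda$ has a vacancy at $-1-z$.

An \emph{$h$-hook at $z$} consists of a bead at $z$ and a vacancy at $z-h$, and it is removed by moving the bead to the vacancy. This removes nodes of contents $z-h+1,\dotsc,z$ from the Young diagram. The \emph{leg-length} and \emph{arm-length} of the hook are the numbers of beads and of vacancies strictly between $z-h$ and $z$; their sum is $h-1$. Removing $e$-hooks for as long as possible leaves the $e$-core, and the number removed is the weight.

A partition is \emph{$e$-singular} if it has $e$ equal non-zero parts, or equivalently if it has an $e$-hook of arm-length $0$. Otherwise it is \emph{$e$-regular}.

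\subsection{The $\q$-Schur algebra}

Let $F$ be a field of characteristic $p\geq0$, and let $\q\in F^\times$ be such that $e$ is the least positive integer with $1+\q+\dotsb+\q^{e-1}=0$. The $\q$-Schur algebra $\mathcal{S}_\q(n,n)$ of \cite{DJ} has Weyl modules $\Delta^\lambda$ with simple heads $L^\lambda$, indexed by the partitions of $n$. Put $d_{\lambda\mu}=[\Delta^\lambda:L^\mu]$. We label the modules as in \cite{ST}, so that $d_{\mu\mu}=1$, and $d_{\lambda\mu}=0$ unless $\mu$ dominates $\lambda$.

Blocks are determined by $e$-cores \cite[5.37]{Ma}, and we identify a block $B$ with its set of partitions. Then $B'=\{\lambda'\mid\lambda\in B\}$ is a block of the same weight. We write $m$ for the Mullineux involution on the $e$-regular partitions of $n$.

\begin{thm}[see {\cite{Br}, \cite[Chapter 6]{Ma}}]\label{T:Mull}
If $\mu$ is $e$-regular, then $d_{\lambda\mu}=d_{\lambda'm(\mu)}$ for all $\lambda$.
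\end{thm}

Taking $\lambda=\mu$ shows that $m$ maps the $e$-regular partitions in $B$ bijectively to those in $B'$.

\subsection{Modular Alvis-Curtis duality}

Let $(e_{\lambda\mu})$ be the inverse of the matrix $(d_{\lambda\mu})$, and set
\begin{equation}\label{E:a}
a_{\lambda\mu}=\sum_\nu e_{\lambda\nu}\,d_{\nu'\mu}.
\end{equation}
If $\lambda\in B$, this vanishes unless $\mu\in B'$. Suppose that $F$ is algebraically closed, that $q$ is a prime power coprime to $p>0$, and that $\q=q\cdot1_F$. Then the Alvis-Curtis dual of the unipotent simple $F{\rm GL}_n(q)$-module $L(1,\lambda)$ is $\sum_\mu a_{\lambda\mu}[L(1,\mu)]$, by \cite{DJ} and \cite[Theorem 3.2]{AS}. As in \cite{ST}, we compute \eqref{E:a} for general $F$ and $\q$.

\subsection{The Jantzen sum formula}

For distinct partitions $\lambda,\mu$ in a block, let
$$
J_{\lambda\mu}=\sum_{\tau,\pi}(-1)^{l+l'+1}\,(1+\nu_p(h))\,d_{\tau\mu}.
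$$
The sum is over the pairs $(\tau,\pi)$ such that $\pi$ is obtained from $\lambda$ by removing an $he$-hook at some position $z$, and from $\tau$ by removing an $he$-hook at some position $z'>z$. Here $l$ and $l'$ are the leg-lengths of these two hooks, and $\nu_p$ is the $p$-adic valuation, with $\nu_0=0$.

\begin{thm}[{\cite[Theorem 4.7]{JM}, \cite[5.32]{Ma}}]\label{T:J}
We have $d_{\lambda\mu}\leq J_{\lambda\mu}$, and $d_{\lambda\mu}=0$ if and only if $J_{\lambda\mu}=0$. In particular $J_{\lambda\mu}\geq0$, and $d_{\lambda\mu}=J_{\lambda\mu}$ whenever $J_{\lambda\mu}\leq1$.
\end{thm}

\subsection{The root system $D_{e+1}$}\label{S:D}

Take a Euclidean space with orthonormal basis $x_0,\dotsc,x_{e-1},y$. The vectors $\pm x_i\pm x_j$ $(i\ne j)$ and $\pm x_i\pm y$ form a root system of type $D_{e+1}$, where $D_3=A_3$. Let $W$ be its Weyl group. We recall some standard facts (see \cite{H}).

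Each chamber determines a basis of simple roots, which are positive on the chamber and orthogonal to its walls. The dual basis consists of the fundamental weights of the chamber, and these lie in distinct $W$-orbits. Distinct simple roots have inner product $0$ or $-1$.

Explicitly, given a point $\xi$ of the chamber, reorder $x_0,\dotsc,x_{e-1},y$ and change signs to obtain $f_0,\dotsc,f_e$ with $0\leq(\xi,f_0)<\dotsb<(\xi,f_e)$. The simple roots and their dual weights are then
\begin{equation}\label{E:chamber}
\begin{aligned}
f_1\pm f_0&\ \longleftrightarrow\ \tfrac12(\pm f_0+f_1+\dotsb+f_e),\\
f_{s+1}-f_s&\ \longleftrightarrow\ f_{s+1}+\dotsb+f_e\qquad(1\leq s<e).
\end{aligned}
\end{equation}

\section{Weight $2$ blocks}

From now on $p\neq2$, and $B$ is a block of weight $2$ with $e$-core $\kappa$.

\subsection{Partitions and roots}

A partition in $B$ is obtained from $\kappa$ by two moves, each taking a bead from some position $z-e$ to $z$. Let $u<v$ be the two values of $z$. The following is the labelling of \cite{CTu} used in \cite{ST}, with its three cases stated together.

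\begin{Def}
For $\lambda\in B$, write $\lambda=[a,b]$, where $a$ and $b$ are the numbers of vacancies of $\lambda$ in the intervals $(v-e,v]$ and $(u-e,u]$ respectively. Let $\del\lambda$ be the absolute difference of the leg-lengths of two $e$-hooks removed in succession from $\lambda$, and put $\sigma_\lambda=(-1)^{\del\lambda}$. Let $\eps=\eps\lambda$ be $0$ if $\del\lambda=a-b$, and $1$ otherwise.
\end{Def}

Let $\rho_0<\dotsb<\rho_{e-1}$ be the first vacant positions on the runners of $\kappa$, and put $r(z)=|\{k\mid\rho_k<z\}|$. The following table lists and names the partitions in $B$, and assigns a root $\beta_\lambda$ to each.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c|c}
&\lambda&(u,v)&[a,b]&\eps&\beta_\lambda\\ \hline
\text{I}&\lr{i,j},\quad \rho_j-\rho_i>e&(\rho_i,\rho_j)&[j,i]&0&x_i+x_j\\
\text{II}&\lr{i,j},\quad 0<\rho_j-\rho_i<e&(\rho_i,\rho_j)&[j-1,i+1]&1&x_i+x_j\\
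\text{III}&\lr{i,i}&(\rho_i-e,\rho_i)&[i,r(u)]&0&x_i-y\\
\text{IV}&\lr{i}&(\rho_i,\rho_i+e)&[r(v)-1,i+1]&1&x_i+y
\end{array}
$$
To verify the labels, note that a runner not containing $z$ has a vacancy of $\kappa$ in $(z-e,z)$ exactly when its first vacant position is less than $z$. In row II, the two moves fill one vacancy in $(v-e,v)$ and create one in $(u-e,u)$. In row IV, the position $u$ is itself vacant.

Let $\kappa_i$ be obtained from $\kappa$ by moving a bead from $\rho_i-e$ to $\rho_i$. Its $e$-hook has arm-length $i$. Each $\lambda\in B$ has two hooks of length divisible by $e$:
\begin{itemize}
\item in rows I and II, there are $e$-hooks of arm-lengths $a$ and $b$, whose removal leaves $\kappa_i$ and $\kappa_j$ respectively;
\item in rows III and IV, there is an $e$-hook leaving $\kappa_i$, of arm-length $b$ in row III and $a$ in row IV, and a $2e$-hook of arm-length $a+b$ leaving $\kappa$.
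\end{itemize}
Thus $\del\lambda$ is $a-i=j-b$ in rows I and II, $i-b$ in row III, and $a-i$ in row IV. This verifies the column $\eps$. In all rows we have $0\leq a<e$ and
\begin{equation}\label{E:labels}
r(v)=a+\eps,\qquad r(u)=b-\eps,\qquad \del\lambda=a-b+\eps.
\end{equation}
In particular $\eps\leq b\leq a+\eps$. The list of hooks also shows that the $e$-singular partitions are those labelled $[0,1]$ or $[j,0]$ with $0\leq j<e$.

The choice of $\beta_\lambda$ is explained by the next identity. Put $\widehat{\kappa_i}=(-1)^ix_i$ and $\widehat{\kappa}=-y$; these vectors are orthonormal. The values of $\del\lambda$ just found give
\begin{equation}\label{E:hooks}
\sigma_\lambda\beta_\lambda=\sum(-1)^{\text{arm-length}}\;\widehat{\pi},
\end{equation}
where the sum is over the two hooks above, and $\pi$ is the partition left on removing the hook.

\subsection{A line through the chambers}

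Consider the line
$$
\xi(t)=\sum_{k=0}^{e-1}(\rho_k-t)x_k+\frac e2\,y\qquad(t\in\mathbb{R}).
$$
The function $(\xi(t),\beta_\lambda)$ is strictly decreasing and vanishes at $t_\lambda=(u+v)/2$. The only roots not of the form $\pm\beta_\lambda$ are the $x_i-x_j$, and $(\xi(t),x_i-x_j)$ is a non-zero constant. So the line crosses exactly the reflecting hyperplanes $\beta_\lambda^\perp$ with $\lambda\in B$.

Translate the line by a sufficiently small generic vector $\eta$, so that it crosses these hyperplanes one at a time. List $B$ as $\lambda_1\prec\dotsb\prec\lambda_N$ in the order of crossing. Then $t_\lambda<t_\mu$ implies $\lambda\prec\mu$. In subscripts we often write $k$ for $\lambda_k$.

Let $C_0,\dotsc,C_N$ be the chambers visited. The chamber $C_0$ does not depend on $B$: for $t\ll0$ we have $(f_0,\dotsc,f_e)=(y,x_0,\dotsc,x_{e-1})$. Denote its simple roots, simple reflections and fundamental weights by $\alpha_c$, $s_c$ and $\omega_c$. Consecutive chambers share a wall, so there are unique indices $c_1,\dotsc,c_N$ with
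$$
C_k=w_kC_0,\qquad w_k=s_{c_1}\dotsm s_{c_k},\qquad \beta_k=w_{k-1}\alpha_{c_k}=-w_k\alpha_{c_k}.
$$
We call $c_k$ the \emph{type} of $\lambda_k$, and define
$$
\varpi_k=w_{k-1}\omega_{c_k}.
$$
This is the fundamental weight of $C_{k-1}$ dual to the simple root $\beta_k$. Two partitions $\lambda,\mu$ have the same type if and only if $\varpi_\lambda$ and $\varpi_\mu$ lie in the same $W$-orbit.

For $0\leq k\leq e$, put $g_k=\frac12\bigl(\sum_{l\geq k}x_l-\sum_{l<k}x_l\bigr)$.

\begin{lem}\label{L:weight}
If $\lambda=[a,b]$ and $\eps=\eps\lambda$, then
$$
\varpi_\lambda=
\begin{cases}
g_{a+\eps}+g_{b-\eps}+\eps y,&\text{if }\del\lambda>0;\\
g_a+(\eps-\frac12)y,&\text{if }\del\lambda=0.
\end{cases}
$$
\end{lem}

\begin{proof}
Put $s=\del\lambda$ and $\delta=(v-u)/2$. The $x_k$-coordinate of $\xi(t_\lambda)$ is greater than $\delta$ if $\rho_k>v$, less than $-\delta$ if $\rho_k<u$, and of absolute value less than $\delta$ if $u<\rho_k<v$. The $y$-coordinate is less than $\delta$ in row I, greater than $\delta$ in row II, and equal to $\delta$ in rows III and IV. So the coordinates of absolute value $\delta$ are the two which occur in $\beta_\lambda$. The number of coordinates of smaller absolute value is $j-i$, $j-i-1$, $i-b$, $a-i$ in the four rows, and this is $s$ in each case.

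Now apply \eqref{E:chamber} at a point of the translated line just before it crosses $\beta_\lambda^\perp$. There $\beta_\lambda$ takes a small positive value, so $\beta_\lambda=f_{s+1}-f_s$. The pair $(f_s,f_{s+1})$ is $(-x_i,x_j)$ in rows I and II, $(y,x_i)$ in row III, and $(-x_i,y)$ in row IV. Hence, by \eqref{E:labels},
$$
f_{s+1}+\dotsb+f_e=\sum_{\rho_k\geq v}x_k-\sum_{\rho_k<u}x_k+\eps y=g_{a+\eps}+g_{b-\eps}+\eps y.
$$
If $s>0$, this is $\varpi_\lambda$. If $s=0$, we must subtract $f_0$ and halve. In this case either $\eps=0$, $b=a$ and $f_0=y$, or $\eps=1$, $b=a+1$ and $f_0=-x_a$. As $g_{a+1}+x_a=g_a$, the result is $g_a+(\eps-\frac12)y$.
\end{proof}

\begin{cor}\label{C:first}
A partition in $B$ is $e$-singular if and only if it is the first partition of its type. If $c$ is the type of $[0,0]$, $[0,1]$ or $[j,0]$ with $j\geq1$, then $\alpha_c$ is $x_0-y$, $x_0+y$ or $x_j-x_{j-1}$ respectively.
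\end{cor}

\begin{proof}
The roots listed are the simple roots of $C_0$, and their dual weights are $g_0-\frac12y$, $g_0+\frac12y$ and $g_j+g_0$. By Lemma \ref{L:weight}, $\varpi_\lambda$ equals one of these weights precisely when $\lambda$ has the corresponding label. So $\lambda_k$ is $e$-singular if and only if $\varpi_k=\omega_{c_k}$.

On the other hand, $w_l\omega_c=w_{l-1}\omega_c-\delta_{c\,c_l}\beta_l$ for all $l$. Therefore $\omega_{c_k}-\varpi_k$ is the sum of the $\beta_l$ with $l<k$ and $c_l=c_k$. These roots are positive on $C_0$, so the sum is zero only when it is empty.
\end{proof}

Let $\dagger$ be the isometry with $x_k^\dagger=x_{e-1-k}$ and $y^\dagger=-y$. It preserves the root system, and so normalises $W$. In making the above constructions for $B'$, we translate its line by $-\eta^\dagger$. (If $B'=B$, we regard $B'$ as a second copy of $B$ with its own order.)

\begin{lem}\label{L:conj}
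Let $\lambda\in B$.
\begin{enumerate}
\item We have $\sigma_{\lambda'}=\sigma_\lambda$ and $\beta_{\lambda'}=\beta_\lambda^\dagger$, and conjugation reverses $\prec$.
\item The vector $-\varpi_\lambda^\dagger$ is the fundamental weight dual to $-\beta_{\lambda'}$ for the chamber which the line of $B'$ enters on crossing $\beta_{\lambda'}^\perp$.
\item Two partitions in $B$ have the same type if and only if their conjugates do.
\end{enumerate}
\end{lem}

\begin{proof}
Conjugation exchanges arm- and leg-lengths, so it preserves $\del$. The first vacant positions of $\kappa'$ are the numbers $e-1-\rho_k$. With $\bar k=e-1-k$, we find $\lr{i,j}'=\lr{\bar\jmath,\bar\imath}$ for $i<j$, $\lr{i}'=\lr{\bar\imath,\bar\imath}$ and $\lr{i,i}'=\lr{\bar\imath}$. Thus $\beta_{\lambda'}=\beta_\lambda^\dagger$.

The line of $B'$ at time $e-1-t$ is $-\xi(t)^\dagger$. Hence its translate visits the chambers $-C_N^\dagger,\dotsc,-C_0^\dagger$ in this order, which gives (1) and (2). By (2), the vectors $-\varpi_\lambda^\dagger$ and $\varpi_{\lambda'}$ are exchanged by the reflection in $\beta_{\lambda'}$, and (3) follows.
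\end{proof}

\subsection{The decomposition matrix and its inverse}

Write $\bar d_{\lambda\mu}=\sigma_\lambda\sigma_\mu d_{\lambda\mu}$. For $0\leq j\leq N$ and $1\leq k\leq N$, define
$$
S_{jk}=\sum_{l>j}\bar d_{lk}\,\beta_l .
$$
In these terms the sum formula is a single inner product.

\begin{lem}\label{L:sum}
If $j\ne k$ and $j\geq 1$, then $\sigma_j\sigma_kJ_{jk}=-(\beta_j,S_{jk})$.
\end{lem}

\begin{proof}
The sum of the contents of the nodes of $\lambda\in B$ is $e(u+v)=2e\,t_\lambda$ plus a constant. Suppose that distinct $\lambda,\tau\in B$ give the same partition $\pi$ on removing $he$-hooks at $z$ and $z'$ respectively. Comparing contents gives $2(t_\tau-t_\lambda)=h(z'-z)$, so $z'>z$ if and only if $\tau\succ\lambda$.

Since $h\leq2$ and $p\neq2$, we have $\nu_p(h)=0$. Since the two hooks have equal length, the sum of their leg-lengths has the same parity as the sum of their arm-lengths. By \eqref{E:hooks}, the coefficient of $d_{\tau\mu}$ in $J_{\lambda\mu}$ is therefore $-\sigma_\lambda\sigma_\tau(\beta_\lambda,\beta_\tau)$ if $\tau\succ\lambda$, and $0$ otherwise.
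\end{proof}

Let $k^-$ be the largest $j<k$ with $c_j=c_k$, and put $k^-=0$ if there is no such $j$.

\begin{thm}\label{T:decomp}
We have
$$
\bar d_{jk}=
\begin{cases}
1,&\text{if }j\in\{k^-,k\};\\
(\alpha_{c_j},\alpha_{c_k}),&\text{if }k^-<j<k;\\
0,&\text{otherwise,}
\end{cases}
\qquad
S_{jk}=
\begin{cases}
w_j\alpha_{c_k},&\text{if }k^-\leq j<k;\\
0,&\text{otherwise.}
\end{cases}
$$
\end{thm}

\begin{proof}
Fix $k$, put $c=c_k$, and let $j$ decrease from $N$. If $j>k$ and $S_{jk}=0$, then $d_{jk}=0$ by Lemma \ref{L:sum} and Theorem \ref{T:J}, so $S_{j-1,k}=0$. This proves the theorem for $j\geq k$, and gives $S_{k-1,k}=\beta_k=w_{k-1}\alpha_c$.

Suppose next that $1\leq j<k$ and $S_{jk}=w_j\alpha_c$. As $\beta_j=-w_j\alpha_{c_j}$, Lemma \ref{L:sum} reads
\begin{equation}\label{E:step}
\sigma_j\sigma_kJ_{jk}=(\alpha_{c_j},\alpha_c).
\end{equation}
If $j>k^-$, the right-hand side is $0$ or $-1$. Theorem \ref{T:J} then gives $\bar d_{jk}=(\alpha_{c_j},\alpha_c)$, and so
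$$
S_{j-1,k}=w_j\bigl(\alpha_c-(\alpha_{c_j},\alpha_c)\alpha_{c_j}\bigr)=w_js_{c_j}\alpha_c=w_{j-1}\alpha_c.
$$
This establishes the values of $\bar d_{jk}$ for $j>k^-$ and of $S_{jk}$ for $j\geq k^-$. If $k^-=0$, we are done. If $k^->0$, then at $j=k^-$ the right-hand side of \eqref{E:step} is $2$, so that
\begin{equation}\label{E:nonzero}
\sigma_{k^-}=\sigma_k\quad\text{and}\quad d_{k^-k}\neq0.
\end{equation}

To finish, we treat all $k$ with $k^->0$ together. Let $X$ and $Y$ be the sets of partitions in $B$ which are not first, respectively not last, of their type. Clearly $\lambda_k\mapsto\lambda_{k^-}$ is a bijection $X\to Y$. By Corollary \ref{C:first} and Lemma \ref{L:conj}, $X$ is the set of $e$-regular partitions in $B$, and $Y$ is the set of conjugates of the $e$-regular partitions in $B'$. Hence $\mu\mapsto m(\mu)'$ is a second bijection $X\to Y$.

Let $\mu=\lambda_k\in X$. By Theorem \ref{T:Mull} and the first paragraph applied to $B'$, the number $d_{\lambda\mu}=d_{\lambda'm(\mu)}$ is $1$ for $\lambda=m(\mu)'$ and $0$ for $\lambda\prec m(\mu)'$. So \eqref{E:nonzero} forces $m(\lambda_k)'\preceq\lambda_{k^-}$. The two bijections have the same image, so summing positions over $X$ shows that equality holds for every $k$. Thus $\bar d_{k^-k}=1$, and $d_{jk}=0$ for $j<k^-$. For these $j$ we get $S_{jk}=w_{k^-}\alpha_c+\beta_{k^-}=0$.
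\end{proof}

\begin{cor}\label{C:inverse}
For $\lambda,\nu\in B$,
$$
e_{\lambda\nu}=
\begin{cases}
\sigma_\lambda\sigma_\nu\,(\varpi_\lambda,\beta_\nu),&\text{if }\lambda\preceq\nu;\\
0,&\text{otherwise.}
\end{cases}
$$
\end{cor}

\begin{proof}
We have $\sum_{l\geq j}(\varpi_j,\beta_l)\,\bar d_{lk}=(w_{j-1}\omega_{c_j},S_{j-1,k})$. By Theorem \ref{T:decomp}, this is $1$ if $k^-<j\leq k$ and $c_j=c_k$, and $0$ otherwise. These conditions hold only for $j=k$.
\end{proof}

\begin{rem}
The proof of Lemma \ref{L:weight} shows that the type of $\lambda$ is determined by $\del\lambda$ when $\del\lambda>0$. The partitions with $\del\lambda=0$ are shared between the two nodes at the fork of the Dynkin diagram, which accounts for the two colours in Richards's theorem \cite{R}.
\end{rem}

\section{Alvis-Curtis duality}

We keep the notation of Section 3, and the assumption $p\neq2$.

\begin{prop}\label{P:main}
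Let $\lambda\in B$, and let $\mu\in B'$ be $e$-singular of type $c$. Then
$$
a_{\lambda\mu}=\sigma_\lambda\sigma_\mu\,(\varpi_\lambda,\alpha_c^\dagger).
$$
\end{prop}

\begin{proof}
By \eqref{E:a}, Corollary \ref{C:inverse} and Lemma \ref{L:conj}(1),
$$
\sigma_\lambda\sigma_\mu a_{\lambda\mu}
=\sum_{\nu\succeq\lambda}(\varpi_\lambda,\beta_\nu)\,\bar d_{\nu'\mu}
=\Bigl(\varpi_\lambda^\dagger,\ \sum_{\nu'\preceq\lambda'}\bar d_{\nu'\mu}\,\beta_{\nu'}\Bigr).
$$
For the rest of the proof, $w_j$, $c_j$, $k^-$ and $S_{jk}$ refer to $B'$. Let $\lambda'$ and $\mu$ be the $j$th and $k$th partitions of $B'$. Then the last sum is $S_{0k}-S_{jk}$.

By Corollary \ref{C:first} we have $k^-=0$, so Theorem \ref{T:decomp} gives $S_{0k}=\alpha_c$. If $j\geq k$, then $S_{jk}=0$. If $j<k$, then $c_j\neq c$, and by Lemma \ref{L:conj}(2),
$$
(\varpi_\lambda^\dagger,S_{jk})=-(w_j\omega_{c_j},w_j\alpha_c)=0.
$$
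In both cases $\sigma_\lambda\sigma_\mu a_{\lambda\mu}=(\varpi_\lambda^\dagger,\alpha_c)=(\varpi_\lambda,\alpha_c^\dagger)$.
\end{proof}

Writing out these inner products gives the main theorem of \cite[Section 5]{ST}.

\begin{thm}[Schroll--Tan]\label{T:AC}
Suppose that $p\neq2$, and let $B$ be any block of weight $2$. Let $\lambda=[a,b]\in B$ and $\eps=\eps\lambda$. If $\mu\in B'$ is $e$-regular, then $a_{\lambda\mu}=\delta_{\lambda\,m(\mu)}$. For the $e$-singular partitions $[0,1]$, $[0,0]$ and $[j,0]$ $(1\leq j<e)$ in $B'$, we have
\begin{align*}
a_{\lambda[0,1]}&=
\begin{cases}
(-1)^{\del\lambda},&\text{if }\eps=0;\\
(-1)^{\del\lambda+1},&\text{if }\eps=1,\ a=e-1\text{ and }b<e;\\
0,&\text{otherwise,}
\end{cases}\\
a_{\lambda[0,0]}&=
\begin{cases}
0,&\text{if }\eps=0\text{ and }b=a;\\
2(-1)^{\del\lambda},&\text{if }\eps=1,\ a\neq e-1\text{ and }b\neq a+1;\\
(-1)^{\del\lambda},&\text{otherwise,}
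\end{cases}\\
a_{\lambda[j,0]}&=
\begin{cases}
(-1)^{\del\lambda+j+1},&\text{if }b=e-j+\eps,\text{ or if }a=e-j-\eps\text{ and }b<e-j;\\
0,&\text{otherwise.}
\end{cases}
\end{align*}
\end{thm}

\begin{proof}
If $\mu$ is $e$-regular, then Theorem \ref{T:Mull} gives $a_{\lambda\mu}=\sum_\nu e_{\lambda\nu}d_{\nu\,m(\mu)}=\delta_{\lambda\,m(\mu)}$.

For $\mu=[0,1]$, $[0,0]$, $[j,0]$, the sign $\sigma_\mu$ is $1$, $1$, $(-1)^j$ respectively, by \eqref{E:labels}. By Corollary \ref{C:first}, the corresponding roots $\alpha_c^\dagger$ are $x_{e-1}-y$, $x_{e-1}+y$ and $x_{e-1-j}-x_{e-j}$. Now
$$
(g_k,x_{e-1})=\tfrac12-\delta_{k,e},\qquad (g_k,x_{e-1-j}-x_{e-j})=-\delta_{k,e-j}.
$$
Recall that $\del\lambda=0$ exactly when $b=a+\eps$. Lemma \ref{L:weight} gives the following values of $(\varpi_\lambda,\alpha_c^\dagger)$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
&\mu=[0,1]&\mu=[0,0]&\mu=[j,0]\\ \hline
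\eps=0,\ b<a&1&1&-\delta_{a,e-j}-\delta_{b,e-j}\\
\eps=0,\ b=a&1&0&-\delta_{b,e-j}\\
\eps=1,\ b\leq a&-\delta_{a,e-1}&2-\delta_{a,e-1}&-\delta_{a+1,e-j}-\delta_{b-1,e-j}\\
\eps=1,\ b=a+1&0&1&-\delta_{b-1,e-j}
\end{array}
$$
In the last column, at most one term of each entry is non-zero. By Proposition \ref{P:main}, multiplying these entries by $(-1)^{\del\lambda}\sigma_\mu$ gives $a_{\lambda\mu}$, and the results are the stated formulas.
\end{proof}

\begin{eg*}
Let $e=2$ and let $\kappa$ be empty, so that $n=4$ and $(\rho_0,\rho_1)=(0,1)$. In the order $\prec$, the block is as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|r}
\lambda&[a,b]&\del\lambda&\beta_\lambda&\varpi_\lambda&a_{\lambda(1^4)}\\ \hline
(1^4)&[0,0]&0&x_0-y&\frac12(x_0+x_1-y)&0\\
(2,1^2)&[1,0]&1&x_1-y&x_1&-1\\
(2^2)&[0,1]&0&x_0+x_1&\frac12(x_0+x_1+y)&1\\
(3,1)&[1,1]&1&x_0+y&y&-1\\
(4)&[1,2]&0&x_1+y&\frac12(-x_0+x_1+y)&1
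\end{array}
$$
The last column is $(-1)^{\del\lambda}(\varpi_\lambda,x_1+y)$.
\end{eg*}

\begin{thebibliography}{99}

\bibitem{AS} B.~Ackermann and S.~Schroll, \emph{On decomposition numbers and Alvis-Curtis duality}, Math. Proc. Cambridge Philos. Soc. \textbf{143} (2007); arXiv:0709.3223.

\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, \emph{Parametrizations of canonical bases and totally positive matrices}, Adv. Math. \textbf{122} (1996), 49--149.

\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, \emph{Total positivity in Schubert varieties}, Comment. Math. Helv. \textbf{72} (1997), 128--166.

\bibitem{Br} J.~Brundan, \emph{Modular branching rules and the Mullineux map for Hecke algebras of type $A$}, Proc. London Math. Soc. (3) \textbf{77} (1998), 551--581.

\bibitem{CMT} J.~Chuang, H.~Miyachi and K.~M.~Tan, \emph{Parallelotope tilings and $q$-decomposition numbers}, Adv. Math. \textbf{321} (2017); arXiv:1607.02803.

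\bibitem{CT} J.~Chuang and K.~M.~Tan, \emph{On certain blocks of Schur algebras}, Bull. London Math. Soc. \textbf{33} (2001), 157--167.

\bibitem{CTu} J.~Chuang and W.~Turner, \emph{Cubist algebras}, Adv. Math. \textbf{217} (2008), 1614--1670.

\bibitem{DJ} R.~Dipper and G.~James, \emph{The $q$-Schur algebra}, Proc. London Math. Soc. (3) \textbf{59} (1989), 23--50.

\bibitem{DuJ} O.~Dudas and N.~Jacon, \emph{Alvis-Curtis duality for finite general linear groups and a generalized Mullineux involution}, SIGMA \textbf{14} (2018), 007.

\bibitem{H} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{JM} G.~James and A.~Mathas, \emph{A $q$-analogue of the Jantzen-Schaper theorem}, Proc. London Math. Soc. (3) \textbf{74} (1997), 241--274.

\bibitem{LM} B.~Leclerc and H.~Miyachi, \emph{Some closed formulas for canonical bases of Fock spaces}, Represent. Theory \textbf{6} (2002), 290--312.

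\bibitem{Ma} A.~Mathas, \emph{Iwahori-Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series \textbf{15}, Amer. Math. Soc., 1999.

\bibitem{R} M.~J.~Richards, \emph{Some decomposition numbers for Hecke algebras of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{119} (1996), 383--402.

\bibitem{ST} S.~Schroll and K.~M.~Tan, \emph{Weight $2$ blocks of general linear groups and modular Alvis-Curtis duality}, Int. Math. Res. Not. (2007); arXiv:0705.1597.

\end{thebibliography}

\end{document}
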